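\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Scalg}{\mathrm{Scal}^g}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}
\title[Optimal eigenvalue estimates for Dirac operators with torsion]
{Optimal eigenvalue estimates for Dirac operators with parallel torsion
in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C25, 58J50}

\begin{abstract}
Let $(M^n,g)$ be a compact spin manifold carrying a metric connection with
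parallel skew-symmetric torsion $T$, and let $D^{1/3}=D^g+T/4$. For $n\leq5$ we
determine the best lower bound for the spectrum of $(D^{1/3})^2$ in terms of the
minimum of the scalar curvature, for every algebraic type of $T$ and every value
of this minimum. This improves estimates of Agricola, Friedrich and Kassuba and of
Agricola, Becker-Bender and Kim. On Sasakian $5$-manifolds the bound has three
branches. Two are realized by Berger spheres, the third by deformations of
Einstein-Sasakian metrics on Brieskorn spheres. We also prove an estimate for
Sasakian manifolds of any dimension, which is optimal for all scalar curvatures
in dimensions $3$, $5$, $7$ and $11$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Friedrich's inequality \cite{Fr80} and its K\"ahlerian refinement by Kirchberg
\cite{Ki86} bound the Riemannian Dirac operator $D^g$ from below by the scalar
curvature, and both are sharp. On a manifold with a metric connection $\nabla$
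with skew-symmetric torsion $T$, the natural counterpart of $D^g$ is
$D^{1/3}=D^g+T/4$. It generalizes Kostant's cubic Dirac operator and the Dolbeault
operator \cite{Ko99,Bi89,AF04}. Throughout, $M$ is compact, connected and spin,
$\nabla T=0$, $\lambda$ is the smallest eigenvalue of $(D^{1/3})^2$, and
$\sigma:=\Scalg_{\min}$.

Agricola, Friedrich and Kassuba \cite{AFK} estimated $\lambda$ by deforming the
spinorial connection. In dimension $4$, with $c=\sigma/\|T\|^2$, they proved
$\lambda\geq\|T\|^2(\sqrt{6c}-1)^2/16$ for $1/6\leq c\leq3/2$ and
$\lambda\geq\|T\|^2(c-1/2)/4$ for $c\geq3/2$. For Sasakian $5$-manifolds they
proved $\lambda\geq(\sigma+4)^2/256$ for $-4<\sigma\leq4(9+4\sqrt5)\approx71.78$,
and $\lambda\geq5\sigma/16$ for larger $\sigma$. Kassuba \cite{Ka10} applied the
method to further geometries. Agricola, Becker-Bender and Kim \cite{ABK} obtained
a twistorial estimate for arbitrary parallel torsion. It reads
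$\lambda\geq\|T\|^2(c-3/2)/3$ for $n=4$, which is better than \cite{AFK} for
$c>9/2$, and $\lambda\geq\frac5{16}(\sigma-\max\operatorname{spec}T^2)$ for $n=5$,
which does not improve \cite{AFK} in the Sasakian case. A further estimate
holds if the holonomy is of split type \cite{AK14}. As far as we know, these are
the best bounds available in dimensions $4$ and $5$.

In this article we find the optimal bound for every parallel torsion in dimension
$n\leq5$. A bound $\beta(\sigma)$ will be called \emph{optimal} if, for each
$\sigma$ in its range, there is a sequence of manifolds with torsion of the given
algebraic type along which $\Scalg_{\min}\to\sigma$ and $\lambda\to\beta(\sigma)$.
All our bounds tend to zero at the left end of their range. Hence no weaker lower
bound on the scalar curvature keeps $\lambda$ away from zero.

Our main tool is the splitting of $D^{1/3}$ into a horizontal Dirac operator and
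a Lie derivative. It is modelled on the work of Ammann and B\"ar on circle bundles
\cite{AB98}. On a Sasakian manifold the horizontal part is the Kohn-Dirac operator
\cite{Pe05,HL25}, and we estimate it by the K\"ahlerian twistor inequalities of
Kirchberg and Hijazi \cite{Ki90,Hi94}. These were applied to twisted operators in
\cite{GH11,NP15}, to the Kohn-Dirac operator in \cite{HL25}, and, in a Sasakian
version, to $D^g$ in \cite{Kim16}. What we add is the joint minimization over the
horizontal eigenvalue and the weight of the Lie derivative, together with examples
showing that nothing is lost in the process.

Section 2 contains the Schr\"odinger-Lichnerowicz formulas and two constructions
of examples. Section 3 treats decomposable torsion, which covers dimensions $3$
and $4$. Here the optimal bound is
\[
\lambda\ \geq\ \tfrac1{16}\big[\sqrt{6\sigma}-\|T\|\big]^2\qquad
\text{for all }\sigma\geq\|T\|^2/6
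\]
(Theorem \ref{thm-4}); it is a short consequence of known Riemannian estimates.
Section 4 is about Sasakian manifolds. In dimension $5$ the optimal bound is
\[
\lambda\ \geq\ \begin{cases}
\frac1{256}(\sigma+4)^2&\text{for }-4<\sigma\leq92,\\[1mm]
\frac13(\sigma+4)+\frac1{2304}(\sigma+4)^2&\text{for }92\leq\sigma\leq188,\\[1mm]
\frac12\sigma-14&\text{for }\sigma\geq188
\end{cases}
\]
(Theorem \ref{thm-5}). The proof that the last line is optimal relies on the
Einstein-Sasakian metrics of Collins and Sz\'ekelyhidi \cite{CS19}. Section 5
deals with the remaining torsion forms $T=e_5\wedge(a\,e_{12}+b\,e_{34})$,
$a>b>0$, in dimension $5$. With $x=(\sigma+\frac12\|T\|^2)/(4(a+b))$, the optimal
bound is
\[
\lambda\ \geq\ \begin{cases}
x^2&\text{for }0<x\leq(\sqrt a+\sqrt b)^2,\\[1mm]
2(a+b)x-(a-b)^2&\text{for }x\geq(\sqrt a+\sqrt b)^2
\end{cases}
\]
(Theorem \ref{thm-gen}).

The Sasakian estimate is proved in all dimensions (Theorem \ref{thm-sas}). It is
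optimal for all $\sigma$ in dimensions $3,5,7,11$. In the other dimensions we
prove optimality only on part of the range, see Remark \ref{open}. We have not been
able to compare our higher-dimensional estimate with \cite{Ka10}, and we claim no
priority for its quadratic branch at small scalar curvature.

\section{Schr\"odinger-Lichnerowicz formulas for the horizontal Dirac operator}
\noindent
We use the conventions of \cite{AFK}. Thus $X\cdot X=-|X|^2$, forms act on spinors
by Clifford multiplication, $\|T\|^2=\sum_{i<j<l}T(e_i,e_j,e_l)^2$, and
\[
\nabla_XY=\nabla^g_XY+\tfrac12T(X,Y,-),\qquad
\nabla_X\psi=\nabla^g_X\psi+\tfrac14(X\hook T)\psi,\qquad
D^{1/3}=\sum_ie_i\nabla_{e_i}-\tfrac12T.
\]
Norms $\|\psi\|$ of spinor fields are $L^2$-norms. For $\nabla T=0$ one has
(\cite{AF04}, \cite[Section 2]{AFK})
\begin{equation}\label{SL}
(D^{1/3})^2\ =\ \nabla^*\nabla-\tfrac14T^2+\tfrac14\Scalg+\tfrac18\|T\|^2.
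\end{equation}

Let us say that $(M^{2m+1},g,T)$ is \emph{of Reeb type} if there is a
$\nabla$-parallel unit vector field $\xi$, with dual form $\eta$, such that
$T=\eta\wedge\Omega$ and $\xi\hook\Omega=0$. Then
$\nabla^g_X\xi=\frac12X\hook\Omega$, so $\xi$ is a Killing field and
$d\eta=\Omega$. Locally, $M$ fibres along $\xi$ over a Riemannian manifold $B$.
In the directions of $H:=\xi^\perp$, the connection $\nabla$ is the pull-back of
the Levi-Civita connection of $B$, and $\Omega$ comes from a parallel form on $B$.
Conversely, a unit Killing field for which $d\eta$ comes from a parallel form on
the local quotients defines a structure of Reeb type with $T=\eta\wedge d\eta$.
By O'Neill's formula the scalar curvature of $B$ is
\[
s\ :=\ \Scalg+\tfrac12\|T\|^2,\qquad\text{and we put }\ s_0:=\min s.
\]
We identify $\Sigma M$ with the spinor bundle of $H$. For an orthonormal frame
$e_1,\dots,e_{2m}$ of $H$ we set
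\[
D_H:=\sum_{i=1}^{2m}e_i\nabla_{e_i},\qquad
L:=\nabla^g_\xi-\tfrac14d\eta=\nabla_\xi-\tfrac12\Omega,\qquad
\Delta_H:=\nabla_H^*\nabla_H=\nabla^*\nabla+\nabla_\xi^2,
\]
where $\nabla_H$ is the restriction of $\nabla$ to horizontal directions. The
operator $L$ is the spinorial Lie derivative along $\xi$. It is skew-symmetric,
and it commutes with $\xi$, $\Omega$ and $D_H$ because the flow of $\xi$ preserves
the whole structure.

\begin{prop}\label{split}
On a manifold of Reeb type, $D_H$ is symmetric and
\begin{enumerate}
\item[a)] $D^{1/3}=D_H+\xi L$ and $(D^{1/3})^2=D_H^2-L^2$,
\item[b)] $D_H^2=\Delta_H-\Omega L+\frac14s$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $D^{1/3}=D_H+\xi\nabla_\xi-\frac12\xi\Omega=D_H+\xi L$. The operator
$\xi L$ is symmetric, hence so is $D_H$. Since $\xi$ is parallel, it anticommutes
with $D_H$, and a) follows. Now insert $T^2=-\Omega^2$ and
$\nabla_\xi^2=L^2+\Omega L+\frac14\Omega^2$ into \eqref{SL}. This gives
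$(D^{1/3})^2=\Delta_H-L^2-\Omega L+\frac14s$, and b) follows from a).
\end{proof}

\noindent
We say that $\psi$ has \emph{weight} $k\in\R$ if $L\psi=ik\psi$. The eigenspace of
$(D^{1/3})^2$ for $\lambda$ is finite-dimensional and invariant under $L$. So there
are numbers $k$ and $\mu\geq0$ with
\begin{equation}\label{E}
\lambda=k^2+\mu,\qquad E:=\{\psi:\ L\psi=ik\psi,\ D_H^2\psi=\mu\psi\}\neq0.
\end{equation}
The space $E$ is invariant under $D_H$. By b), it is also invariant under every
$\nabla$-parallel endomorphism that commutes with $\Omega$. In the opposite
direction, each spinor $\psi\neq0$ of weight $k$ gives the upper bound
\begin{equation}\label{test}
\lambda\ \leq\ k^2+R(\psi),\qquad R(\psi):=\|D_H\psi\|^2/\|\psi\|^2.
\end{equation}

Our examples come from two constructions. The first is the \emph{rescaling}
\begin{equation}\label{scale}
g'=t^{-1}g|_H+\tau^{-2}\eta\otimes\eta\qquad(t,\tau>0).
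\end{equation}
It replaces $\xi$ by $\tau\xi$ and changes the metric of $B$ by a constant factor,
so the result is again of Reeb type. Weights are multiplied by $\tau$, the
quantities $s$ and $R(\psi)$ by $t$, and the coefficients of $T$ in an orthonormal
frame by $t/\tau$. For $t=\tau$ we call it the \emph{$D$-homothety} with factor
$t$. The second construction is the \emph{join} of Sasakian geometry \cite{BGO07}.

\begin{lem}\label{join}
Let $N_1,N_2$ be of Reeb type, and suppose that $\xi_1-\xi_2$ generates a free
circle action on $N_1\times N_2$. Let $\psi_j\neq0$ be spinors on $N_j$ of the same
weight $k$. Then $M=(N_1\times N_2)/S^1$ is a spin manifold of Reeb type with
$\Omega=\Omega_1+\Omega_2$ and $s=s_1+s_2$, and it carries a spinor $\psi$ of
weight $k$ with $R(\psi)=R(\psi_1)+R(\psi_2)$.
\end{lem}
\begin{proof}
The form $\eta_1+\eta_2$ descends to a form $\eta$ on $M$, whose kernel is the
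isomorphic image of $H_1\oplus H_2$. Put $g=g_1|_{H_1}+g_2|_{H_2}+\eta\otimes\eta$,
and let $\xi$ be the common image of $\xi_1$ and $\xi_2$. The local quotients are
the products $B_1\times B_2$. Hence $M$ is of Reeb type, with $\Omega$ and $s$ as
stated.

The flow of $\xi_1-\xi_2$ lifts to the product spin structure of $H_1\oplus H_2$,
and after one period it acts by $\pm1$. It fixes $\psi=\psi_1\otimes\psi_2$, so the
sign is $+$. Thus the spin structure and $\psi$ descend to $M$, and $\psi$ has
weight $k$. Finally, each of the three terms in Proposition \ref{split}\,b)
contributes additively to $R(\psi)$.
\end{proof}

\section{$4$-dimensional manifolds with parallel torsion}\noindent
In dimensions $3$ and $4$ every $3$-form is decomposable,
$T=\pm\|T\|\,e_{123}$. The following argument uses nothing else, so we include the
decomposable forms in dimension $5$.

\begin{thm}\label{thm-4}
Let $3\leq n\leq5$, and let $T\neq0$ be $\nabla$-parallel and decomposable. If
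$\sigma\geq\|T\|^2/6$, then
\[
\lambda\ \geq\ \tfrac1{16}\big[\sqrt{6\sigma}-\|T\|\big]^2.
\]
For every such $\sigma$, equality is attained on the product of a round
$3$-sphere and a flat torus.
\end{thm}

\begin{NB}
Let $n=4$. The bound exceeds $\|T\|^2(c-1/2)/4$ by $\|T\|^2(\sqrt{6c}-3)^2/48$,
and it exceeds the twistorial bound of \cite{ABK} by
$\|T\|^2(\sqrt{6c}-9)^2/144$. So it improves both for all $c>3/2$, except at
$c=27/2$. The last remark in \cite[Section 3]{AFK} argues that it cannot extend
beyond $c=3/2$, because for $T=0$ it would contradict Kirchberg's sharp value
$\sigma/2$. However, the bound for $T=0$ is $3\sigma/8$ and not $3\sigma/2$, so
there is no contradiction.
\end{NB}

\begin{proof}
Let $V$ be the span of $e_1,e_2,e_3$. The difference $\nabla_X-\nabla^g_X$ lies in
$\mathfrak{so}(V)$ and annihilates $T$. Hence $T$, $V$ and $V^\perp$ are
$\nabla^g$-parallel. We use the following theorem of Alexandrov \cite{Al07}: if the
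tangent bundle of a compact spin manifold with $\sigma>0$ is an orthogonal sum of
$\nabla^g$-parallel distributions, the largest of which has rank $d$, then
$(D^g)^2\geq\frac d{4(d-1)}\sigma$. (For $n=3$ and $n=4$ our case goes back to
\cite{Fr80} and \cite{AGI98}.) Here $d=3$. Since $T$ is symmetric and
$T^2=\|T\|^2$, every spinor satisfies
\[
\|D^{1/3}\psi\|\ \geq\ \|D^g\psi\|-\tfrac14\|T\|\,\|\psi\|\ \geq\
\Big(\sqrt{3\sigma/8}-\tfrac14\|T\|\Big)\|\psi\|.
\]
This is the estimate.

Now take the product of the $3$-sphere of radius $\rho$ with a flat torus carrying
the trivial spin structure. Let $\omega$ be the volume form of the sphere and
$T=\|T\|\,\omega$. Then $\sigma=6/\rho^2$. The Killing spinors of the sphere give a
spinor, parallel along the torus, with $\nabla^g_X\psi=\frac1{2\rho}X\omega\psi$
for $X\in V$. It satisfies
$D^{1/3}\psi=\big(\frac14\|T\|-\frac3{2\rho}\big)\omega\psi$, and
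$\frac3{2\rho}=\sqrt{3\sigma/8}$.
\end{proof}

\section{Sasakian manifolds}\noindent
A Sasakian manifold $M^{2m+1}$ with its characteristic connection is of Reeb type
\cite{FI02}. Here $\Omega=2\sum_je_{2j-1}\wedge e_{2j}$ and $s=\Scalg+2m$.
Conversely, a manifold of Reeb type with $\Omega$ of this form is Sasakian. In
particular, $D$-homotheties and joins of Sasakian manifolds are Sasakian. The
spinor bundle splits into parallel subbundles,
\[
\Sigma M=\Sigma_0\oplus\dots\oplus\Sigma_m,\qquad\Omega|_{\Sigma_r}=2i(2r-m),
\]
and $\xi$ acts on $\Sigma_r$ as $\pm i(-1)^r$, with a sign independent of $r$. (The
subbundles in \cite{AFK} are indexed differently, by the eigenvalues of $T$.) We
measure the scalar curvature by
\[
t\ :=\ \frac{s_0}{4m(m+1)}\ =\ \frac{\sigma+2m}{4m(m+1)},
\]
so that $t=1$ on the round sphere.

\subsection{The estimate in arbitrary dimension}
Put $Z_j=(e_{2j-1}-ie_{2j})/\sqrt2$. Clifford multiplication by $Z_j$ raises the
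degree $r$ by one, and $\bar Z_j$ lowers it by one. We have $D_H=D_++D_-$ with
$D_+=\sum Z_j\nabla_{\bar Z_j}$ and $D_-=\sum\bar Z_j\nabla_{Z_j}$. On $\Sigma_r$,
\[
\textstyle\sum_jZ_j\bar Z_j=-2r,\qquad\sum_j\bar Z_jZ_j=-2(m-r).
\]
The adjoint of $Z_j$ is $-\bar Z_j$. Hence the map
$(\varphi_j)\mapsto\sum Z_j\varphi_j$ from $\Sigma_r^{\oplus m}$ to $\Sigma_{r+1}$
has norm at most $\sqrt{2(r+1)}$, and similarly for $\bar Z_j$. This gives the
twistor inequalities for $\psi\in\Gamma(\Sigma_r)$,
\begin{equation}\label{tw}
|D_+\psi|^2\leq2(r+1)\sum_j|\nabla_{\bar Z_j}\psi|^2,\qquad
|D_-\psi|^2\leq2(m-r+1)\sum_j|\nabla_{Z_j}\psi|^2.
\end{equation}
For $r=0$ the first one is an equality, since $\Sigma_1$ has rank $m$. If $\psi$ has
weight $k$, Proposition \ref{split}\,b) gives
\begin{equation}\label{int}
\|D_H\psi\|^2=\sum_j\big(\|\nabla_{Z_j}\psi\|^2+\|\nabla_{\bar Z_j}\psi\|^2\big)
+\int_M\Big(\frac s4-2k(m-2r)\Big)|\psi|^2.
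\end{equation}

\begin{prop}\label{wedge}
Let $k,\mu$ be as in \eqref{E}. If $\mu=0$, then $|k|\geq s_0/(8m)$. If $\mu>0$,
there is an $r\in\{0,\dots,m-1\}$ such that
\begin{equation}\label{AB}
\frac{2r+1}{2r+2}\,\mu\geq\frac{s_0}4-2k(m-2r),\qquad
\frac{2m-2r-1}{2m-2r}\,\mu\geq\frac{s_0}4-2k(m-2r-2).
\end{equation}
\end{prop}
\begin{proof}
The space $E$ is invariant under the projections onto the $\Sigma_r$, hence also
under $D_\pm$. Choose $0\neq\psi\in E\cap\Gamma(\Sigma_r)$ with $r$ minimal. If
$\mu=0$, then \eqref{int} gives $s_0/4\leq2k(m-2r)\leq2m|k|$.

Let $\mu>0$. By minimality $D_-\psi=0$, so $\varphi:=D_+\psi$ is a nonzero element
of $E\cap\Gamma(\Sigma_{r+1})$. Moreover $D_+\varphi=0$, since this is the
$\Sigma_{r+2}$-component of $D_H^2\psi=\mu\psi$. Now combine \eqref{int} with the
first inequality of \eqref{tw} for $\psi$, and with the second one for $\varphi$.
\end{proof}

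\noindent
To state the result of minimizing $k^2+\mu$, we define
\[
\beta_m(t):=\begin{cases}
\min\big\{\frac14(m+1)^2t^2,\ (m+1)^2t\big\}&\text{for $m$ odd},\\[1mm]
\min\big\{\frac14(m+1)^2t^2,\ m(m+2)t+\frac14t^2\big\}&\text{for $m$ even}.
\end{cases}
\]
In both cases the first entry is the smaller one for $t<4$, and the second for
$t>4$. For integers $0\leq r<(m-1)/2$ we put
\[
p_r:=\frac{2(r+1)(m-2r)}{2r+1},\qquad t_r:=\frac{2p_r}{m-1-2r},\qquad
\ell_r(t):=\frac{2(r+1)m(m+1)}{2r+1}\,t-p_r^2.
\]

\begin{thm}\label{thm-sas}
On a compact Sasakian spin manifold $M^{2m+1}$ with $\sigma>-2m$,
\[
\lambda\ \geq\ \min\Big(\{\beta_m(t)\}\cup
\{\ell_r(t):\ 0\leq r<\tfrac{m-1}2,\ t_r<t\}\Big).
\]
\end{thm}
\begin{proof}
If $\mu=0$, then $\lambda=k^2\geq\frac14(m+1)^2t^2\geq\beta_m(t)$ by Proposition
\ref{wedge}. Let $\mu>0$. The substitution $(r,k)\mapsto(m-1-r,-k)$ interchanges
the inequalities \eqref{AB}, so we may assume $r\leq(m-1)/2$. Both inequalities
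become equalities at the point
\[
k_r:=\tfrac12(m-1-2r)\,t,\qquad
\mu_r:=4(r+1)(m-r)\,t=(m+1)^2t-\tfrac4tk_r^2.
\]
Define $p_r$ by the formula above also for $r=(m-1)/2$. Then \eqref{AB} reads
\[
\mu\geq\mu_r-2p_r(k-k_r),\qquad\mu\geq\mu_r-2q_r(k-k_r),\qquad
q_r:=\frac{2(m-r)(m-2r-2)}{2m-2r-1}.
\]
Consider $h(k):=(m+1)^2t+(1-4/t)k^2$. We claim that
\begin{equation}\label{h}
h(k)\geq\beta_m(t)\qquad\text{for }k_r\leq k\leq\tfrac12(m+1)t.
\end{equation}
For $t\leq4$, the function $h$ is non-increasing on this interval and has the value
$\frac14(m+1)^2t^2$ at the right end. For $t\geq4$ it is non-decreasing on
$[0,\infty)$. In this case $k_r\geq0$ and $h(0)=\beta_m(t)$ for odd $m$, while
$k_r\geq t/2$ and $h(t/2)=\beta_m(t)$ for even $m$. This proves \eqref{h}.

\noindent\textbf{Case 1:} $k\geq k_r$. If $k\geq\frac12(m+1)t$, then
$\lambda>k^2\geq\beta_m(t)$. Otherwise we use $q_r\leq2(m-1-2r)=4k_r/t$. It gives
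\[
\mu\ \geq\ \mu_r-\tfrac8tk_r(k-k_r)\ \geq\ \mu_r-\tfrac4t(k^2-k_r^2),
\]
so that $\lambda\geq h(k)\geq\beta_m(t)$.

\noindent\textbf{Case 2:} $k<k_r$. Here $\lambda\geq k^2+\mu_r-2p_r(k-k_r)$, and
the right hand side is a parabola in $k$ with vertex at $p_r$. If $p_r\geq k_r$, we
get $\lambda>k_r^2+\mu_r=h(k_r)\geq\beta_m(t)$. If $p_r<k_r$, then $r<(m-1)/2$ and
$t_r<t$, and $\lambda\geq\mu_r+2p_rk_r-p_r^2=\ell_r(t)$.
\end{proof}

\subsection{Berger spheres}
Let $S^{2m+1}_t$ be the image of the round sphere under the $D$-homothety with
factor $t$. It has $s=4m(m+1)t$. The Dirac spectrum of Berger spheres was computed
by B\"ar \cite{Ba96}. We need only the part that comes from Killing spinors.

\begin{prop}\label{berger}
For $-1\leq r\leq m$, the round sphere $S^{2m+1}$ carries a spinor $\psi\neq0$ of
weight $(m-1-2r)/2$ with $D_H^2\psi=4(r+1)(m-r)\psi$. In particular,
$\lambda\leq\beta_m(t)$ on $S^{2m+1}_t$.
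\end{prop}
\begin{proof}
Put $\Sigma_{-1}=\Sigma_{m+1}=0$. Choose $\epsilon=\pm1$ such that $\epsilon\xi$
acts as $-i$ on $\Sigma_r$ and as $i$ on $\Sigma_{r+1}$. The solutions of
$\nabla^g_X\psi=\frac\epsilon2X\psi$ trivialize the spinor bundle. The operator $L$
preserves the space of these solutions, and acts on it as the endomorphism
$\frac\epsilon2\xi-\frac14\Omega$. The eigenbundle of this endomorphism for the
eigenvalue $ik$, $k=(m-1-2r)/2$, is $\Sigma_r\oplus\Sigma_{r+1}$.

Take a solution $\psi\neq0$ which lies in this bundle at one point. Then
$L\psi-ik\psi$ is a solution with a zero, so it vanishes. Hence
$\psi=\psi_r+\psi_{r+1}$ everywhere, and
\[
D_H\psi=\big(D^g+\tfrac14\xi\Omega-\xi L\big)\psi
=\big(-\epsilon m+\tfrac12\xi\Omega\big)\psi
=-2\epsilon(m-r)\psi_r-2\epsilon(r+1)\psi_{r+1}.
\]
As $D_H$ changes the parity of the degree, we get
$D_H\psi_{r+1}=-2\epsilon(m-r)\psi_r$ and
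$D_H\psi_r=-2\epsilon(r+1)\psi_{r+1}$. This proves the first claim. For the second,
apply \eqref{scale} and \eqref{test} with $r=-1$ and $r=\lfloor(m-1)/2\rfloor$.
\end{proof}

\begin{cor}\label{cor}
The inequality $\lambda\geq\beta_m(t)$ holds, and is an equality on $S^{2m+1}_t$,
in each of the following cases:
\begin{enumerate}
\item $m$ is arbitrary and $0<t\leq2$;
\item $m=2$ and $0<t\leq8$, or $m=4$ and $0<t\leq16/3$;
\item $m\in\{1,3,5\}$ and $t>0$ is arbitrary;
\item $m$ is odd and $t\geq m/4+3$.
\end{enumerate}
\end{cor}
\begin{proof}
For $0\leq r<(m-1)/2$ write $u=2r+1$, $v=m-u$ and $y=uv/(m+1)$. Then
$p_r=(u+1)(v+1)/u$ and $t_r=2(1+y)/y>2$, which proves (1). We have $t_0=8$ for
$m=2$, and $t_0=t_1=16/3$ for $m=4$, which proves (2). For odd $m$,
\[
\ell_r(t)-\beta_m(t)\ \geq\ \ell_r(t)-(m+1)^2t\ =\
\frac{(m+1)v}u\Big(t-\frac{(1+y)^2}y\Big).
\]
If $y\leq1$, then $(1+y)^2/y\leq t_r$, so the right hand side is positive for
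$t>t_r$. This always applies when $m\leq5$. If $y>1$, then
$(1+y)^2/y<y+3<m/4+3$.
\end{proof}

\begin{exa}\label{exa}
One might expect Berger spheres to minimize $\lambda$ in all odd dimensions $2m+1$
with $m$ odd, or at least for $t\leq4$. This fails for every $m\geq6$. Put
$k=(m-4)/2$. By Proposition \ref{berger} with $r=1$, the round sphere $S^{2m-1}$
has a spinor of weight $k$ with $R=8(m-2)$. The case $r=-1$ gives a spinor of
weight $k$ with $R=0$ on $S^3_k$. Both Reeb flows are free and their periods are
commensurable, so Lemma \ref{join} applies. The join is a Sasakian manifold of
dimension $2m+1$ with $s=4(m^2-4)$. After the $D$-homothety with factor
$\tau=4m(m+1)/(m^2-4)$ it has $t=4$, and
\[
\lambda\ \leq\ \tau^2k^2+8(m-2)\tau\ =\
\beta_m(4)-\frac{32(m+1)(m^2-6m+2)}{(m^2-4)^2}\ <\ \beta_m(4).
\]
So the terms $\ell_r$ cannot be omitted from Theorem \ref{thm-sas}.
\end{exa}

\begin{NB}\label{open}
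For $m=4$ and for $m\geq6$, we do not know the optimal bound outside the ranges of
Corollary \ref{cor}. For $m=4$ and $t>16/3$, Theorem \ref{thm-sas} gives
$\lambda\geq s_0/3-64/9$. On the other hand, consider the join of $S^7$ (with $r=1$,
$k=0$) and a circle bundle with fibres of length $2\pi$ over a flat $2$-torus (with
the pull-back of a parallel spinor). All its $D$-homothetic images satisfy
$\lambda\leq s_0/3$. Thus the possible loss in dimension $9$ is at most $64/9$.
\end{NB}

\subsection{The optimal estimate in dimension $5$}
For $m=2$ the only additional term in Theorem \ref{thm-sas} is $\ell_0(t)=12t-16$,
which enters for $t>8$. It lies below the value for the Berger sphere, since
$\beta_2(t)-\ell_0(t)=(t/2-4)^2$. To see that it is nevertheless optimal, we use
holomorphic functions of small weight on Calabi-Yau cones.

\begin{prop}\label{brieskorn}
For every rational $k\in(0,1/2)$ there is an Einstein-Sasakian metric on $S^5$ with
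a spinor $\psi\neq0$ of weight $k$ such that $R(\psi)=12-8k$.
\end{prop}
\begin{proof}
Write $(3+2k)/(3-2k)=q/p$ in lowest terms. Then $2\leq p<q<2p$. Collins and
Sz\'ekelyhidi \cite[Theorem 1.2 and its proof]{CS19} showed that for $2p>q$ and
$2q>p$ the hypersurface
\[
\{z_1^2+z_2^2+z_3^p+z_4^q=0\}\subset\C^4
\]
carries a Ricci-flat K\"ahler cone metric. Its Reeb field acts on the coordinates
with the weights $\frac3{2(p+q)}(pq,pq,2q,2p)$. The link $M$ is Einstein-Sasakian,
so $s=24$, and it is diffeomorphic to $S^5$ because $p$ and $q$ are coprime. The
restriction $f$ of $z_4$ to $M$ satisfies
\[
\bar Z_jf=0,\qquad\xi f=i\,\frac{3p}{p+q}\,f=i\Big(\frac32-k\Big)f.
\]

Next we recall the Killing spinor in $\Sigma_0$ (cf.\ \cite{FK00}). The connection
$\nabla-\frac12\eta\otimes\Omega$ is the lift of the transversal Levi-Civita
connection, and $\Sigma_0$ is a square root of the transversal canonical bundle.
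So the curvature of $\Sigma_0$ is a constant multiple of the transversal Ricci
form, hence of $d\eta$. Subtracting $i\kappa\eta$ for a suitable $\kappa\in\R$ makes
this connection flat. As $M$ is simply connected, we obtain a nowhere vanishing
$\psi_0\in\Gamma(\Sigma_0)$ of weight $\kappa$ with $\nabla_H\psi_0=0$. By
\eqref{int}, $\kappa=s/16=3/2$.

The spinor $\psi:=\bar f\psi_0$ has weight $k$ and satisfies $\nabla_{Z_j}\psi=0$.
Since $\psi\in\Gamma(\Sigma_0)$, we have
$|D_H\psi|^2=2\sum|\nabla_{\bar Z_j}\psi|^2$. Thus \eqref{int} becomes
$\frac12R(\psi)=6-4k$.
\end{proof}

\noindent
We can now collect the results for $m=2$.

\begin{thm}\label{thm-5}
On a compact $5$-dimensional Sasakian spin manifold with $\sigma>-4$,
\[
\lambda\ \geq\ \begin{cases}
\frac1{256}(\sigma+4)^2&\text{for }-4<\sigma\leq92,\\[1mm]
\frac13(\sigma+4)+\frac1{2304}(\sigma+4)^2&\text{for }92\leq\sigma\leq188,\\[1mm]
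\frac12\sigma-14&\text{for }\sigma\geq188.
\end{cases}
\]
For each $\sigma>-4$, the right hand side is the infimum of $\lambda$ over the
Sasakian metrics on $S^5$ of constant scalar curvature $\sigma$. The infimum is
attained if $\sigma\leq188$ or if $\sigma$ is rational.
\end{thm}
\begin{proof}
Since $\sigma=24t-4$, the inequality is Theorem \ref{thm-sas} for $m=2$. For
$t\leq8$, equality holds on $S^5_t$ by Corollary \ref{cor}. Let $t>8$, and apply the
$D$-homothety with factor $t$ to a metric from Proposition \ref{brieskorn}. By
\eqref{test},
\[
\lambda\ \leq\ t^2k^2+t(12-8k)\ =\ 12t-16+(tk-4)^2.
\]
Now $4/t\in(0,1/2)$. If $t$ is rational, take $k=4/t$. Otherwise let $k$ tend to
$4/t$.
\end{proof}

\begin{NB}
This is strictly better than the estimate of \cite{AFK} for every
$\sigma>4(9+4\sqrt5)$. The quadratic bound found there remains valid up to
$\sigma=92$ and no further, and the correct slope at infinity is $1/2$ instead of
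$5/16$.
\end{NB}

\begin{NB}[limiting case]
Suppose that equality holds in Theorem \ref{thm-5}. If $\sigma<92$, the proof of
Theorem \ref{thm-sas} forces $\mu=0$ and $|k|=s_0/16$. By \eqref{int}, the
eigenspinor lies in $\Sigma_0$ or $\Sigma_2$ and satisfies $\nabla_H\psi=0$. The
transversal Ricci form is then a multiple of $d\eta$, so $M$ is $\eta$-Einstein, as
in \cite{AFK}.

If $92<\sigma\leq188$, the universal cover of $M$ is a Berger sphere. Indeed, after
replacing $\xi$ by $-\xi$ if necessary, the proof forces $r=0$ and
$(k,\mu)=(k_0,\mu_0)$. So both inequalities \eqref{AB} are equalities, and the
spinors $\psi,\varphi$ from the proof of Proposition \ref{wedge} satisfy
\[
\nabla_{Z_j}\psi=0,\quad\nabla_{\bar Z_j}\psi=-\tfrac12\bar Z_j\varphi,\quad
\nabla_{\bar Z_j}\varphi=0,\quad\nabla_{Z_j}\varphi=-\tfrac\mu4Z_j\psi.
\]
Together with the weight equation, this shows that $\psi$ and $\varphi$ have no
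common zero, whence $s\equiv s_0$. Normalize to $t=1$ by a $D$-homothety, so that
$k=1/2$ and $\mu=8$, and let $\epsilon\xi=-i$ on $\Sigma_0$. The equations now say
that $\chi=\psi-\frac\epsilon2\varphi$ satisfies
$\nabla^g_X\chi=\frac\epsilon2X\chi$. Hence $M$ is Einstein-Sasakian, and its
universal cover has two further Killing spinors, in $\Sigma_0$ and $\Sigma_2$. A
compact simply connected $5$-manifold with three independent real Killing spinors
is a round sphere \cite{Ba93}.
\end{NB}

\section{$5$-dimensional manifolds with generic parallel torsion}\noindent
In dimension $5$, the normal form of the $2$-form $*T$ shows that
\[
T=e_5\wedge(a\,e_{12}+b\,e_{34}),\qquad a\geq b\geq0,
\]
in a suitable oriented orthonormal frame. The numbers $a,b$ are constant because
$T$ is parallel. The case $b=0$ was settled in Theorem \ref{thm-4}. If $b>0$, the
vector $\xi=e_5$ is determined by $T$ and the orientation. So it is parallel, and
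$M$ is of Reeb type. For $a=b$, a constant rescaling of the metric makes $M$
Sasakian, and Theorem \ref{thm-5} applies. One case remains.

\begin{thm}\label{thm-gen}
Let $M^5$ be a compact spin manifold with parallel torsion of type $a>b>0$. Suppose
that $x:=\big(\sigma+\frac12(a^2+b^2)\big)/(4(a+b))$ is positive. Then
\[
\lambda\ \geq\ \begin{cases}
x^2&\text{for }x\leq(\sqrt a+\sqrt b)^2,\\[1mm]
2(a+b)x-(a-b)^2&\text{for }x\geq(\sqrt a+\sqrt b)^2.
\end{cases}
\]
The bound is optimal for all $a$, $b$ and $x$, and in the first range it is
attained.
\end{thm}

\noindent
The examples for the second range are joins with a weighted $3$-sphere. Its
quotient has almost constant curvature, apart from a positive peak placed where the
test spinor vanishes.

\begin{lem}\label{peak}
Let $b,k,w>0$. On $S^3=\{(|z_1|e^{i\theta_1},|z_2|e^{i\theta_2})\}\subset\C^2$ there
is a sequence of structures of Reeb type with $\|T\|=b$ and
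$\xi=w\,\partial_{\theta_1}+(w+2k)\,\partial_{\theta_2}$, together with spinors
$\psi_N$ of weight $k$, such that $\min s\to4bw$ and $R(\psi_N)\to2b(w+k)$.
\end{lem}
\begin{proof}
Put $w'=w+2k$, $y=|z_2|^2$, $\theta=\theta_2/w'-\theta_1/w$ and
\[
\eta=\frac{1-y}w\,d\theta_1+\frac y{w'}\,d\theta_2,\qquad
g=\frac1b\Big(\frac{dy^2}{F(y)}+F(y)\,d\theta^2\Big)+\eta\otimes\eta.
\]
This is a smooth metric on $S^3$ if $F$ is smooth on $[0,1]$, positive on $(0,1)$,
and satisfies $F(0)=F(1)=0$, $F'(0)=2w'$ and $F'(1)=-2w$. An orthonormal frame of
$H$ is
\[
e_1=\sqrt{bF}\,\partial_y,\qquad e_2=\sqrt{b/F}\;V,\qquad
V=-yw\,\partial_{\theta_1}+(1-y)w'\,\partial_{\theta_2}.
\]
We have $d\eta=dy\wedge d\theta=b\,e_{12}$, so the structure is of Reeb type, and
$s=-bF''$. For large $N$ we take
\[
F=2w(1-y)-\frac A2(1-y)^2-\frac{C}{N+2}(1-y)^{N+2},\qquad
A=4w-\frac{8k}N,\quad C=\frac{4k(N+2)}N.
\]
The boundary conditions hold, and $-F''=A+C(N+1)(1-y)^N>0$. Hence $F>0$ on $(0,1)$,
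and $\min s=bA\to4bw$.

Consider the line bundle of spinors on which $e_1e_2=i$. In the above frame its
sections are functions that are antiperiodic in $\theta_1$ and $\theta_2$, because
the frame turns once around each of the circles $y=1$ and $y=0$. On these
functions $L$ is differentiation along $\xi$, and
$\nabla_X=X+\frac i4F'\,d\theta(X)$ for $X\in H$. The spinor
$\psi_N=u_N(y)\,e^{i(\theta_2-\theta_1)/2}$ has weight $k$. The equation
$\nabla_{e_1+ie_2}\psi_N=0$ is equivalent to $Fu_N'=Gu_N$, where
\[
G=\tfrac12yw+\tfrac12(1-y)w'+\tfrac14F'
=\Big(k+\frac A4\Big)(1-y)+\frac C4(1-y)^{N+1}.
\]
Let $u_N$ be the solution with $u_N(1)=1$. Since $G(1)=0$ and $G(0)=w'$, the
function $u_N/\sqrt y$ is smooth on $[0,1]$. Passing to a smooth frame multiplies
$\psi_N$ by $e^{i\theta_2/2}$ near $y=0$ and by $e^{i\theta_1/2}$ near $y=1$, so
$\psi_N$ is smooth on $S^3$. The equation for $\psi_N$ implies
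$|D_H\psi_N|^2=2|\nabla_H\psi_N|^2$, and $-\Omega L\psi_N=bk\psi_N$. The volume form
is a constant multiple of $dy\,d\theta_1d\theta_2$. Hence Proposition
\ref{split}\,b) yields
\[
R(\psi_N)=2bk+\frac{bA}2+\frac{bC}2\cdot
\frac{\int_0^1(N+1)(1-y)^Nu_N^2\,dy}{\int_0^1u_N^2\,dy}.
\]

It remains to show that the last quotient tends to zero. For each $\delta>0$ we
have $G/F\to\gamma/y$ uniformly on $[\delta,1]$, where $\gamma=(k+w)/(2w)>0$. So
$u_N\to y^\gamma$ there, and the denominator stays away from zero. As $G\geq0$, the
function $u_N$ is increasing. The numerator is therefore at most
$u_N(\delta)^2+(1-\delta)^{N+1}$, which tends to $\delta^{2\gamma}$. Since $\delta$
is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
Since $a\neq b$, the forms $e_{12}$ and $e_{34}$ are parallel. They split
$\Sigma M$ into four parallel line bundles $\Sigma_\epsilon$,
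$\epsilon=(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$, on which $e_{12}=i\epsilon_1$ and
$e_{34}=i\epsilon_2$. The space $E$ from \eqref{E} splits accordingly. Let
$\psi\in\Gamma(\Sigma_\epsilon)$. The spinors
$e_1\nabla_{e_1}\psi+e_2\nabla_{e_2}\psi$ and
$e_3\nabla_{e_3}\psi+e_4\nabla_{e_4}\psi$ lie in
$\Sigma_{(-\epsilon_1,\epsilon_2)}$ and $\Sigma_{(\epsilon_1,-\epsilon_2)}$,
respectively. Hence they are orthogonal, and $|D_H\psi|^2\leq2|\nabla_H\psi|^2$.
Note that $s_0=4(a+b)x$. Proposition \ref{split}\,b) now gives
\begin{equation}\label{gen}
\mu\ \geq\ 2(a+b)x+2k(a\epsilon_1+b\epsilon_2)\qquad
\text{whenever }E\cap\Gamma(\Sigma_\epsilon)\neq0.
\end{equation}
We shall also use the factorization
\begin{equation}\label{fact}
x^2-\big[2(a+b)x-(a-b)^2\big]
=\big(x-(\sqrt a+\sqrt b)^2\big)\big(x-(\sqrt a-\sqrt b)^2\big).
\end{equation}

If $|k|\geq x$, then $\lambda\geq x^2$, which suffices by \eqref{fact}. Let
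$|k|<x$. Then \eqref{gen} gives $\mu\geq2(a+b)(x-|k|)>0$. For $x\leq a+b$ this
implies $\mu\geq x^2-k^2$, and again $\lambda\geq x^2$. So let $x>a+b$. Since
$\mu>0$, the operator $D_H$ is injective on $E$, and it changes the sign of
$\epsilon_1\epsilon_2$. Therefore \eqref{gen} holds for some $\epsilon$ with
$\epsilon_1=-\epsilon_2$, and
\[
\lambda\ \geq\ k^2+2(a+b)x-2|k|(a-b)\ \geq\ 2(a+b)x-(a-b)^2.
\]
By \eqref{fact}, the right hand side is at least $x^2$ as long as
$x\leq(\sqrt a+\sqrt b)^2$. This proves the estimate.

We turn to optimality. For $k>0$, let $N(a,k)$ be the rescaling \eqref{scale} of
the round $3$-sphere with $t=ak/2$ and $\tau=k$. It has $\|T\|=a$, $s=4ak$ and
$\xi=k(\partial_{\theta_1}+\partial_{\theta_2})$. By Proposition \ref{berger}, it
carries a spinor of weight $k$ with $R=0$. The join of $N(a,x)$ and $N(b,x)$ has
torsion of type $(a,b)$, constant $s=4(a+b)x$, and $\lambda\leq x^2$. This settles
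the first range.

For the second range put $k=a-b$ and $w=kp/q$, with coprime positive integers
$p,q$. Form the join of $N(a,k)$ with the spheres of Lemma \ref{peak}. The circle
acts on $S^3\times S^3$ with the weights $(q,q,-p,-p-2q)$, hence freely. We obtain
spin manifolds with torsion of type $(a,b)$ such that $s_0\to s_\infty:=4ak+4bw$
and
\[
\limsup\lambda\ \leq\ k^2+2b(w+k)\ =\ \tfrac12s_\infty-(a-b)^2.
\]
The numbers $s_\infty$ obtained in this way are dense in $(4a(a-b),\infty)$. This
interval contains every value $s_0=4(a+b)x$ of the second range, and a diagonal
sequence completes the proof.
\end{proof}

\end{document}
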